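# Online switching control with polynomial transients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online switching control of an unknown Lipschitz nonlinear system under adversarial disturbances, using a pool of black-box controllers of which at least one is stabilizing. Existing bounds on the state and the regret are exponential in the number $M$ of non-stabilizing controllers, and this dependence has been considered unavoidable. We replace it by a polynomial in $M$, assuming only that the supervisor can evaluate the candidates at the current state. For infinite pools, we bound the logarithm of the overshoot by a constant times the sequential fat-shattering dimension of the pool. For linear gains, this bound does not depend on the state dimension. We prove two converses. Every homogeneous pool forces an overshoot exponential in the same dimension, at a coarser scale. For finite pools, the optimal degree of the polynomial is $\exp(\Theta(m\log^2\kappa))$, where $m$ is the number of inputs and $\kappa$ is the overshoot constant of the stabilizing controller. The polynomial bound also holds under output feedback.

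## 1 Introduction

This paper asks how large the state of an unknown system must become before a supervisor stabilizes it with a pool of candidate controllers. The system $x_{t+1}=f(x_t,u_t,w_t)$ is nonlinear, its disturbances are adversarial, and its state is never reset. Some candidate is stabilizing, but the supervisor does not know which.

Switching among candidates is a classical approach to adaptive control (Mårtensson, 1985; Fu and Barmish, 1986; Hespanha et al., 2003), and its best-known weakness is the transient. Li et al. (2023) quantified this weakness. For $N$ candidates, of which $M$ are not stabilizing, their algorithm Exp3-ISS has regret $\tilde O(N^{1/3}T^{2/3})+\exp(O(M))$, and their state bound contains the same exponential. They attribute it to the need to try each black box at least once. Kim and Lavaei (2024) describe it as unavoidable. If the pool is a grid over $p$ parameters, the bound is doubly exponential in $p$.

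Li et al. ask whether the exponential can be reduced, and whether a dimension can take the place of the number of controllers. They also list infinite pools, output feedback and lower bounds as open directions. Behind these problems is one question: *which property of the pool determines the price of stabilization?*

**Contributions.** We design a supervisor, Vote-ISS, that lets the candidates vote on the next input. When the state fails to contract, the whole winning coalition is falsified. The supervisor always applies the output of some candidate, and it needs no model of the plant. Its only resource beyond those of Exp3-ISS is the ability to evaluate candidates that are not in the loop.

The table compares overshoot bounds when the input dimension and the Lipschitz and stability constants are fixed.

| Pool | Testing the pool, or a net of it, one by one | Vote-ISS |
|---|---|---|
| Finite | $\exp(O(M))$ | $(M+1)^{O(1)}$ |
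| $p$ parameters | $\exp(\exp(O(p)))$ | $\exp(O(p))$ |
| Linear gains on $\mathbb R^n$ | $\exp(\exp(O(n)))$ | $O(1)$, for all $n$ |

The last two rows follow from a bound in terms of the sequential fat-shattering dimension of the pool (Theorem 1). The same improvement holds for the regret, where the transient remains an additive term (Theorem 2).

We then show that this dimension is necessary for each homogeneous pool (Theorem 3). We also determine the optimal degree of the polynomial, up to a constant factor in its logarithm (Theorem 4). The degree is large, and no algorithm can avoid this. Finally, we extend the polynomial bound to dynamic output feedback (Theorem 5).

**Related work.** *Online switching control.* Kim and Lavaei (2024) weaken the stability assumption of Li et al. and multiply the exponential regret term by a negative power of $T$. The dependence on $M$ remains exponential. For partially observed linear plants that belong to a known list of $N$ models, Sun and Jadbabaie (2026a) identify the matching controller in $O(N\log^2N)$ steps. Closest in spirit to our work, Sun and Jadbabaie (2026b) test several such models at once. They replace $N$ by the independence number of a feedback graph, which can still equal $N$. Logarithmic dependence on the number of candidates is known when the dynamics are known and all candidates are stabilizing (Nakamura et al., 2026). It is also known when a given model class contains the plant and persistence of excitation holds (Muehlebach et al., 2025). We assume no model class.

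*Falsification and limits of feedback.* Rejecting controllers without inserting them in the loop is the idea of unfalsified control (Safonov and Tsao, 1997). Localization (Zhivoglyadov et al., 2000) discards many linear models per switch. Ho et al. (2021) obtain mistake bounds for nonlinear control by chasing consistent models. Chen and Hazan (2021) show that black-box linear control has a cost exponential in the system dimension. Xie and Guo (2000) show that no feedback law stabilizes all scalar Lipschitz plants with a large Lipschitz constant, so some restriction on the pool is needed.

*Online learning.* Our voting rule adapts halving and the standard optimal algorithm of Littlestone (1988). The splitting of weighted version spaces follows Auer and Long (1999); see also Daniely and Helbertal (2013). Auer and Long also introduced the feedback model that arises here, in which a learner is told only whether a whole block of predictions was correct (see Feng et al., 2022). The dimension we use is that of Rakhlin et al. (2015). Our contributions are the reduction of stabilization to this model, and the plants that show the reduction to be tight.

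**Notation.** $\|\cdot\|$ is the Euclidean norm, $e_k$ is a standard basis vector, and $y(k)$ is a coordinate of $y$. Lipschitz constants of maps with several arguments refer to the sum of the norms of the increments.

## 2 Problem formulation

The system is $x_{t+1}=f(x_t,u_t,w_t)$, with $x_t\in\mathbb R^n$, $u_t\in\mathbb R^m$ and $\|w_t\|\le w_{\max}$. The supervisor observes $x_t$, applies $u_t$, and observes the value $c_t(x_t,u_t)$. The map $f$, the disturbances and the costs are unknown and fixed in advance. The pool $\Pi$ is a known set of maps $\pi:\mathbb R^n\to\mathbb R^m$, and it may be infinite. Apart from this last point, the assumptions are those of Li et al. (2023).

**1) Assumptions on the candidate controllers.**

**Definition 1.** A controller $\pi$ is *E-ISS* (exponentially input-to-state stable) if every closed-loop trajectory satisfies $\|x_t\|\le\kappa\rho^t\|x_0\|+\beta w_{\max}$. It is *$\delta$-ES* (incrementally exponentially stable) if any two closed-loop trajectories with the same disturbances satisfy $\|x_t-x'_t\|\le\kappa\rho^t\|x_0-x'_0\|$.

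**Assumption 1.** Each $\pi\in\Pi$ is $L_\pi$-Lipschitz and has $\|\pi(0)\|\le\bar\pi_0$. At least one $\pi\in\Pi$ is E-ISS.

For a finite pool, $N=|\Pi|$, and $M<N$ counts the controllers that are not E-ISS.

**2) Assumptions on the dynamics and costs.**

**Assumption 2.** The map $f$ is $L_f$-Lipschitz, and $f(0,0,0)=0$.

**Assumption 3.** For all $t$, we have $0\le c_t(0,0)\le c_0$ and
$$|c_t(x,u)-c_t(x',u')|\le\big(L_{c1}(\max\{\|x\|,\|x'\|\}+\max\{\|u\|,\|u'\|\})+L_{c2}\big)\big(\|x-x'\|+\|u-u'\|\big).$$

All constants in these assumptions are known, with $\kappa,\beta,L_f,L_\pi\ge1$ and $0<\rho<1$. We fix $b>0$ with $b\ge\beta w_{\max}+\bar\pi_0$ and measure the size of a state by
$$s(x)=\|x\|+b,\qquad s_t=s(x_t).$$
Every candidate satisfies $\|\pi(x)\|\le L_\pi s(x)$.

**3) Performance metrics.** The *minimax overshoot* of the pool is
$$\mathrm{OS}(\Pi)=\inf_{\mathcal A}\ \sup_{f,\,w,\,x_0}\ \mathbb E\,\sup_{t\ge0}\frac{\|x_t\|}{s_0}.$$
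The supremum is over instances satisfying Assumptions 1 and 2. The infimum is over all causal randomized algorithms, including those that apply inputs no candidate proposes.

Let $J_T=\sum_{t=0}^Tc_t(x_t,u_t)$, and let $\mathcal B$ be the set of candidates that are both E-ISS and $\delta$-ES. When $\mathcal B$ is nonempty, we define
$$\mathrm{PolicyRegret}(\mathcal A)=\mathbb E\,J_T(\mathcal A)-\inf_{\pi\in\mathcal B}J_T(\pi).$$

**4) Complexity of the pool.**

**Definition 2.** A *tree of depth $d$* assigns to each sign string $(\sigma_0,\dots,\sigma_{t-1})$, $0\le t<d$, a state $z_t$, a unit vector $\theta_t\in\mathbb R^m$ and a number $\nu_t$. A set $V\subseteq\Pi$ *shatters* the tree at scale $\eta$ if for every $\sigma\in\{\pm1\}^d$ some $\pi_\sigma\in V$ satisfies
$$\sigma_t\left(\frac{\langle\theta_t,\pi_\sigma(z_t)\rangle}{s(z_t)}-\nu_t\right)\ge\eta\qquad(0\le t<d).$$
We write $\mathrm{fat}_\eta(V)$ for the supremum of the depths of shattered trees. It is at least $0$ for nonempty $V$, and we set $\mathrm{fat}_\eta(\emptyset)=-1$.

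This is the sequential fat-shattering dimension of the normalized controllers. It does not involve the plant.

## 3 Algorithm design

**Example 1 (Testing one controller at a time).** Take $x_{t+1}=2x_t+u_t$, with $w_{\max}=0$ and $\kappa=1$. Let the pool contain the gain $-2$ and $N-1$ distinct gains in $[0,1]$. Exp3-ISS tries them in random order. With probability at least $1/2$, the state doubles at least $(N-1)/2$ times. Most of these trials are redundant, because by Lipschitz continuity the failure of one gain also refutes all nearby gains.

Nonlinear black boxes need not be close to one another as functions. However, only their outputs *at the visited states* matter. These outputs lie in a bounded subset of $\mathbb R^m$ after normalization, so a fixed fraction of the pool nearly agrees on the next input. This holds however large the pool is.

Define
$$\gamma=L_f(1+L_\pi),\qquad \tau=\left\lceil\frac{\ln(4\kappa)}{\ln(1/\rho)}\right\rceil,\qquad \epsilon=\frac1{12\tau\gamma^\tau}.$$
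Let $A$ be an $\epsilon$-net of the ball of radius $L_\pi$ in $\mathbb R^m$, of size $K\le(1+2L_\pi/\epsilon)^m$. For $V\subseteq\Pi$ and $a\in A$, put
$$V[x,a]=\{\pi\in V:\ \|\pi(x)/s(x)-a\|\le\epsilon\}.$$
The *vote* of a nonempty set $V$ at $x$ is a point $a\in A$ that maximizes $\mathrm{fat}_\epsilon(V[x,a])$. The sets $V[x,a]$ cover $V$, so the chosen one is nonempty. All ties are broken by a fixed rule.

Time is divided into *epochs* of $\tau$ steps. An epoch that starts at $t_0$ *passes* if
$$s_{t_0+\tau}\le\tfrac12s_{t_0}+2b,\tag{1}$$
and it *fails* otherwise.

> **Algorithm 1: Vote-ISS**
>
> Keep a list of entries $(V,\omega)$, with $V\subseteq\Pi$ and weight $\omega>0$. The *finite version* starts from the entries $(\{\pi\},1)$, $\pi\in\Pi$. The *general version* starts from the single entry $(\Pi,1)$. In each epoch:
>
> 1. Mark all entries active.
> 2. At each step $t$, let the active entries vote at $x_t$. Let $a_t$ be the point that receives the most weight, and deactivate the entries that voted otherwise. Apply $u_t=\pi(x_t)$ for some $\pi\in V[x_t,a_t]$ with $V$ active.
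> 3. If the epoch fails, remove each entry $(V,\omega)$ that is still active and insert its *children* $(V[x_t,a],\,\omega/(2\tau K))$. There is one child for each step $t$ of the epoch and each $a\in A$ such that $\|a-a_t\|\ge4\epsilon$ and $V[x_t,a]\ne\emptyset$.

**Remark 1.** A singleton has no children. The finite version therefore rounds the candidates' outputs, follows the plurality, and deletes the winners after a failure. It evaluates at most $N$ controllers per step. The general version computes dimensions of subsets of $\Pi$, and we make no claim about its running time.

To control the cost as well, we let a bandit algorithm act while the state is small. For $0\le\delta\le6\epsilon$, call $\{\pi_1,\dots,\pi_{\mathcal N}\}\subseteq\Pi$ a *$\delta$-cover* if each $\pi\in\Pi$ has an index $i$ with
$$\|\pi(x)-\pi_i(x)\|\le\delta s(x)\quad\text{whenever } s(x)\le8\gamma^\tau b.$$
We take $\mathcal N\ge2$, allowing repetitions. Assumption 3 gives a known constant $\bar c>0$ that bounds $|c_t(x,\pi(x))|$ whenever $s(x)\le8\gamma^{2\tau}b$. Let $\tilde c_t$ be the observed cost clipped to $[-\bar c,\bar c]$.

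> **Algorithm 2: Exp3-Vote**
>
> Divide time into batches of $H=\tau\lceil(T/(\mathcal N\ln\mathcal N))^{1/3}\rceil$ steps. In batch $j$:
>
> 1. Draw $I_j\in\{1,\dots,\mathcal N\}$ from Exp3.
> 2. In each epoch that starts with $s\le8b$, apply $\pi_{I_j}$. In each other epoch, run one epoch of Vote-ISS. Its list is kept from one call to the next.
> 3. Give Exp3 the loss $\frac12+\frac1{2H\bar c}\sum_t\tilde c_t$, with the sum taken over the batch.

The use of Exp3 in batches follows Arora et al. (2012) and Li et al. (2023).

## 4 Theoretical results

For the finite version and the general version, respectively, set
$$F=\min\Big\{M,\ K^\tau\ln\frac N{N-M}\Big\},\qquad F=2K^\tau\ln(2\tau K)\,\mathrm{fat}_\epsilon(\Pi).$$
We assume that $F$ is finite.

**Theorem 1 (Stability).** *Under Assumptions 1 and 2, at most $F$ epochs of Vote-ISS fail. Moreover,*
$$\sup_t\|x_t\|\le4\gamma^{\tau(F+1)}s_0,\qquad\limsup_{t\to\infty}\|x_t\|\le4\gamma^\tau b,$$
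*and for all $T$ and $1\le p<\infty$,*
$$\Big(\sum_{t=0}^T\|x_t\|^p\Big)^{1/p}\le4\gamma^\tau b\,(T+1)^{1/p}+8\tau(F+1)\gamma^{\tau(F+1)}s_0 .$$

For a finite pool, put $\alpha=\tau K^\tau\ln\gamma$. Theorem 1 gives
$$\mathrm{OS}(\Pi)\le4\gamma^\tau\Big(\frac N{N-M}\Big)^{\alpha}\le4\gamma^\tau(M+1)^\alpha,\qquad \ln\alpha=O(m\tau^2\ln\gamma).\tag{2}$$
The degree $\alpha$ depends on neither the pool nor the state dimension. In particular, if a fixed fraction of the pool is stabilizing, the overshoot stays bounded as the pool grows. For infinite pools, we use the following standard estimates.

**Proposition 1 (Dimension of common pools).**

*(a) If $|\Pi|=N$, then $\mathrm{fat}_\eta(\Pi)\le\log_2N$.*

*(b) Let $\Pi=\{\pi_\vartheta\}$, with $\vartheta$ in the unit ball of a $p$-dimensional normed space and $\|\pi_\vartheta(x)-\pi_{\vartheta'}(x)\|\le L_0\|\vartheta-\vartheta'\|\,s(x)$. Then $\mathrm{fat}_\eta(\Pi)\le p\log_2(1+L_0/\eta)$.*

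*(c) If $\Pi$ consists of linear maps, then $\mathrm{fat}_\eta(\Pi)\le mL_\pi^2/\eta^2$.*

Part (b) covers ReLU networks with bounded weights. Part (c) shows that a nonlinear plant that admits a stabilizing linear gain can be stabilized with an overshoot independent of $n$.

**Theorem 2 (Policy regret).** *Suppose that Assumptions 1–3 hold, $\mathcal B\neq\emptyset$ and $T\ge1$. Then Exp3-Vote satisfies $\sup_t\|x_t\|\le8\gamma^{\tau(F+2)}s_0$ and*
$$\mathrm{PolicyRegret}\le C\Big((\mathcal N\ln\mathcal N)^{1/3}T^{2/3}+\delta T+\gamma^{3\tau F}s_0^2\Big),$$
*where $C$ depends only on $L_f,L_\pi,\kappa,\rho,b,L_{c1},L_{c2},c_0$.*

**Corollary 1 (Regret order).** *For a finite pool with $N\ge2$, the regret is*
$$O\big((N\ln N)^{1/3}T^{2/3}+(M+1)^{3\alpha}s_0^2\big).$$
*For a pool as in Proposition 1(b) and large $T$, it is $\tilde O(T^{(p+2)/(p+3)})+e^{O(p)}s_0^2$. For every pool with $\mathrm{fat}_\epsilon(\Pi)<\infty$, it is $o(T)$ for a suitable choice of covers.*

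We now turn to lower bounds. Call a pool *homogeneous* if $\pi(\lambda x)=\lambda\pi(x)$ for all $\pi\in\Pi$ and $\lambda\ge0$. Linear gains and ReLU networks without biases are examples.

**Theorem 3 (The dimension is necessary).** *Let $\Pi$ be homogeneous, $0<\eta\le1$, $r>0$, and let $d\le\mathrm{fat}_\eta(\Pi)$ be a positive integer. For every algorithm there are a disturbance-free plant with $L_f=7L_\pi/\eta$ and an initial state of norm $r$ such that:*

- *some controller in $\Pi$ sends every state to zero in one step;*
- *the algorithm has $\mathbb E\|x_d\|\ge2^dr$.*

Thus, for every homogeneous pool and $L_f\ge7L_\pi$,
$$(\ln2)\big(\mathrm{fat}_{7L_\pi/L_f}(\Pi)-1\big)\ \le\ \ln\mathrm{OS}(\Pi)\ \le\ C'\big(\mathrm{fat}_\epsilon(\Pi)+1\big),$$
where $C'$ depends only on $m,L_f,L_\pi,\kappa,\rho$. The next theorem shows that the large constants in our upper bounds belong to the problem.

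**Theorem 4 (The degree is necessary).** *Let $m,h,d,Q$ be positive integers with $1000h\le Q\le2^{mh^2}$. There are a state dimension $n$ and a pool of $N=Q^d$ controllers with $L_\pi=2$ for which the following holds. For every algorithm and $r>0$, there are a disturbance-free plant with $L_f=54$ and an initial state of norm $r$ such that:*

- *some controller in the pool is E-ISS and $\delta$-ES with $\rho=1/2$ and $\kappa=2^{28h}$;*
- *with probability at least $0.9$, the algorithm has*
$$\sup_t\|x_t\|\ge2^{dQ/200}\,r=N^{Q/(200\log_2Q)}\,r .$$

**Corollary 2 (Optimal overshoot).** *Fix $L_f\ge54$, $L_\pi\ge2$ and $\rho\in[1/2,1)$.*

*(a) Let $\mathrm{OS}_N$ be the supremum of $\mathrm{OS}(\Pi)$ over all $n$ and all pools with at most $N$ controllers. Suppose that $\kappa\ge2^{28}$ and that $m\ln^2\kappa$ exceeds an absolute constant. Then, for all sufficiently large $N$,*
$$\mathrm{OS}_N=N^{\exp(\Theta(m\ln^2\kappa))}.$$

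*(b) Fix $\kappa$ as well. For the pool of all linear gains of norm at most $L_\pi$, we have $\mathrm{OS}(\Pi)=\exp(\exp(\Theta(m)))$ as $m\to\infty$, uniformly in $n\ge1$.*

With $d=1$, Theorem 4 shows that the overshoot is indeed exponential in $N$ in the range $1000h\le N\le2^{mh^2}$. So the exponential growth found by Li et al. is real for small pools. It stops at a pool size set by the number of inputs and the stability constants, and growth is polynomial beyond that size.

The cost $c_t=\|x\|^2$ turns both theorems into regret lower bounds. In Theorem 4, for example, the stabilizing controller pays at most $\frac43\kappa^2r^2$ in total, while the algorithm pays at least the square of its peak.

**Proof sketch for Theorem 1.** The proof rests on three lemmas. The first lets one failed epoch refute controllers that were never applied.

**Lemma 1 (Robust certificate).** *Suppose that each applied input is the output of some candidate. Then $s_{t+1}\le\gamma s_t$. If $\pi_\star$ is E-ISS and $\|u_t-\pi_\star(x_t)\|\le6\epsilon s_t$ throughout an epoch, then the epoch passes.*

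The second shows that a set loses dimension when its vote turns out to be wrong.

**Lemma 2 (Dimension drop).** *Let $V\neq\emptyset$ have finite dimension, and let $\hat a$ be its vote at $x$. If $a\in A$ and $\|a-\hat a\|\ge4\epsilon$, then $\mathrm{fat}_\epsilon(V[x,a])\le\mathrm{fat}_\epsilon(V)-1$.*

Each failure destroys a fixed fraction of the total weight. By Lemmas 1 and 2, some entry containing $\pi_\star$ keeps a weight bounded from below. Comparing the two gives the third lemma.

**Lemma 3 (Number of failures).** *The list of Vote-ISS is never empty, and at most $F$ of its epochs fail. This remains true if the state is changed arbitrarily between its epochs.*

The appendices contain all proofs.

## 5 Output feedback

Suppose now that the supervisor observes only $y_t=g(x_t,w_t)$, where $g$ is unknown and $L_f$-Lipschitz, with $g(0,0)=0$. The pool consists of $N$ dynamic controllers $(\xi_{t+1},v_t)=\pi(\xi_t,y_t)$, with internal state $\xi_t$ and proposed input $v_t$. Each is $L_\pi$-Lipschitz and has $\pi(0,0)=0$.

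Call $\pi$ *stabilizing* if every closed-loop trajectory with $\xi_0=0$ satisfies
$$\|x_t\|+\|\xi_t\|\le\kappa\rho^t\|x_0\|+\beta w_{\max}.$$
Let $M<N$ count the other controllers.

**Theorem 5 (Output feedback).** *Suppose that Assumption 2 holds and that a bound $r\ge\|x_0\|$ is known. There is a deterministic supervisor that always applies the proposal of some candidate and achieves*
$$\sup_t\|x_t\|\le C\Big(\frac N{N-M}\Big)^{\alpha'}(r+b),\qquad\limsup_{t\to\infty}\|x_t\|\le Cb.$$
*The constants $C$ and $\alpha'$ depend only on $m,L_f,L_\pi,\kappa,\rho$.*

No separate observability assumption is needed. The existence of a stabilizing candidate already yields a state-norm estimator in the sense of Krichman et al. (2001), and the vote is run on that estimate.

## 6 Conclusion and future directions

A supervisor does not have to try every black box. The price of stabilizing an unknown Lipschitz plant is polynomial in the size of the pool. For homogeneous pools, its logarithm is bounded on both sides by a sequential dimension.

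Several questions remain: (i) a characterization for pools that are not homogeneous, where we have only the upper bound; (ii) efficient implementations for infinite pools; (iii) classes of plants for which the degree is polynomial in $m$; and (iv) the optimal degree under output feedback. We have not improved the $T^{2/3}$ term of the regret, and we have not tested the algorithms numerically.

# Appendices

## A Stability analysis: proofs of Theorem 1 and Proposition 1

### A.1 Proof of Lemma 1

Since $\bar\pi_0+w_{\max}\le b$,
$$\|x_{t+1}\|\le L_f\big(\|x_t\|+L_\pi\|x_t\|+\bar\pi_0+w_{\max}\big)\le\gamma\|x_t\|+L_fb.$$
As $L_f+1\le2L_f\le\gamma$, this gives $s_{t+1}\le\gamma s_t$.

For the second claim, number the steps of the epoch from $0$. Let $\bar x_k$ be the trajectory of $\pi_\star$ from $x_0$ under the same disturbances, and put $\Delta_k=\|x_k-\bar x_k\|$. Then
$$\Delta_{k+1}\le L_f\big(\Delta_k+\|u_k-\pi_\star(x_k)\|+L_\pi\Delta_k\big)\le\gamma\Delta_k+6L_f\epsilon\gamma^ks_0.$$
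Hence $\Delta_\tau\le6\tau L_f\epsilon\gamma^{\tau-1}s_0\le3\tau\epsilon\gamma^\tau s_0=s_0/4$. Since $\kappa\rho^\tau\le1/4$, we also have $\|\bar x_\tau\|\le s_0/4+b$. Therefore $s_\tau\le s_0/2+2b$. ∎

### A.2 Proof of Lemma 2

Let $k=\mathrm{fat}_\epsilon(V)$, and suppose that $\mathrm{fat}_\epsilon(V[x,a])\ge k$. By the definition of the vote, $\mathrm{fat}_\epsilon(V[x,\hat a])\ge k$ as well.

Take trees of depth $k$ shattered by these two sets. Attach them to the branches $+1$ and $-1$, respectively, of a new root labelled
$$z_0=x,\qquad\theta_0=\frac{a-\hat a}{\|a-\hat a\|},\qquad\nu_0=\tfrac12\langle\theta_0,a+\hat a\rangle .$$
Members of either set have margin at least $\frac12\|a-\hat a\|-\epsilon\ge\epsilon$ at the root, with the correct sign. So $V$ shatters a tree of depth $k+1$, a contradiction. ∎

### A.3 Proof of Lemma 3

Let $W$ be the total weight. Each vote keeps at least a fraction $1/K$ of the active weight. The entries that are active at the end of an epoch therefore weigh at least $K^{-\tau}W$.

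We claim that *if an entry is active at the end of a failed epoch and contains an E-ISS controller $\pi_\star$, then one of its children contains $\pi_\star$.* By Lemma 1, some step $t$ has $\|u_t-\pi_\star(x_t)\|>6\epsilon s_t$. Since $\|u_t/s_t-a_t\|\le\epsilon$, we get $\|\pi_\star(x_t)/s_t-a_t\|>5\epsilon$. Choose $a\in A$ within $\epsilon$ of $\pi_\star(x_t)/s_t$. Then $\|a-a_t\|>4\epsilon$ and $\pi_\star\in V[x_t,a]$, which proves the claim.

An entry that is still active voted for $a_t$ at every step. So, by Lemma 2, each of its children has smaller dimension than it has.

*Finite version.* Singletons have dimension $0$, so they have no children. By the claim, no E-ISS controller is ever deleted. Each failure deletes at least one controller, and at least a fraction $K^{-\tau}$ of those that remain. After $k$ failures, therefore,
$$k\le M\qquad\text{and}\qquad N-M\le Ne^{-kK^{-\tau}}.$$

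*General version.* Let $d=\mathrm{fat}_\epsilon(\Pi)$. An entry has at most $\tau K$ children, which together carry at most half of its weight. After $k$ failures,
$$W\le(1-K^{-\tau}/2)^k\le e^{-kK^{-\tau}/2}.$$
By the claim, some entry always contains $\pi_\star$. Dimensions drop with each generation, so this entry is at most $d$ generations from $(\Pi,1)$. Its weight is at least $(2\tau K)^{-d}$. Thus $k\le2K^\tau d\ln(2\tau K)$.

Neither argument uses any relation between the states of different epochs. ∎

### A.4 Proof of Theorem 1

Let $S_j=s_{j\tau}$. The quantity $\max\{S_j,4b\}$ does not increase in a passed epoch, and it grows by a factor of at most $\gamma^\tau$ in a failed one. By Lemma 3, $S_j\le G:=4\gamma^{\tau F}s_0$. Within epoch $j$ we have $s_t\le\gamma^\tau S_j$, which gives the first bound.

Put $E_j=\max\{S_j-4b,0\}$. A passed epoch has $E_{j+1}\le E_j/2$. The failures divide the sequence into at most $F+1$ geometrically decaying pieces. Hence $E_j\to0$ and $\sum_jE_j\le2(F+1)G$.

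Within epoch $j$ we have $\|x_t\|\le4\gamma^\tau b+\gamma^\tau E_j$. This gives the bound on the limit superior. The last bound follows from Minkowski's inequality, since the $\ell_p$ norm of the second term is at most its $\ell_1$ norm. ∎

### A.5 Proof of Proposition 1

Fix a shattered tree of depth $d$. At the node where two paths separate, their controllers differ by at least $2\eta s(z_t)$. So the $2^d$ controllers $\pi_\sigma$ are distinct, which proves (a). In case (b), their parameters are $2\eta/L_0$-separated, and comparing volumes gives $2^d\le(1+L_0/\eta)^p$.

For (c), write $\pi_\sigma(x)=G_\sigma x$, so that $\|G_\sigma\|_{\mathrm F}\le\sqrt m\,L_\pi$. Put $Z_t=\theta_tz_t^\top/s(z_t)$, so that $\|Z_t\|_{\mathrm F}\le1$. Draw $\sigma$ uniformly. Both $Z_t$ and $\nu_t$ depend only on the earlier signs. Therefore
$$d\eta\le\mathbb E\sum_t\sigma_t\big(\langle G_\sigma,Z_t\rangle-\nu_t\big)\le\sqrt m\,L_\pi\,\mathbb E\Big\|\sum_t\sigma_tZ_t\Big\|_{\mathrm F}\le L_\pi\sqrt{md}.\qquad∎$$

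## B Regret analysis: proofs of Theorem 2 and Corollary 1

We use the following guarantee for Exp3 (Auer et al., 2002; Bubeck and Cesa-Bianchi, 2012, Theorem 3.1). Consider $J$ rounds and $\mathcal N$ arms, with losses $\ell_j(i)\in[0,1]$ that may depend on the earlier draws. With learning rate $\sqrt{2\ln\mathcal N/(J\mathcal N)}$, every fixed arm $i$ satisfies
$$\mathbb E\sum_j\big(\ell_j(I_j)-\ell_j(i)\big)\le\sqrt{2J\mathcal N\ln\mathcal N}.\tag{3}$$
We take $J=\lceil(T+1)/H\rceil$.

Below, $C$ denotes constants with the dependence stated in Theorem 2, and $\Lambda=\gamma^{3\tau F}s_0^2$. Assumption 3 and $s\ge b$ give $|c_t(x,\pi(x))|\le Cs(x)^2$ for all $\pi\in\Pi$.

**Step 1: excursions.** An *excursion* is a maximal run of consecutive epochs in which Vote-ISS acts. Call it *bad* if it starts at time $0$ or contains a failed epoch. An epoch cut off by the horizon counts as passed. By Lemma 3, there are at most $F$ failures in all excursions together, and so at most $F+1$ bad excursions.

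An excursion that starts after time $0$ starts with $s\le8\gamma^\tau b$. During an excursion, a passed epoch multiplies $s$ by at most $3/4$, by (1) and $s>8b$. A failed epoch multiplies it by at most $\gamma^\tau$. Consequently:

- an excursion that is not bad lasts at most $C$ steps;
- every epoch starts with $s\le8\gamma^{\tau(F+1)}s_0$, which proves the state bound.

Let $D$ be the set of times in bad excursions. Cutting these excursions after each failure leaves at most $2F+1$ pieces. Along each piece, the sizes at the starts of epochs decay geometrically. Thus
$$\sum_{t\in D}s_t^2\le C(2F+1)\gamma^{2\tau F}s_0^2\le C\Lambda,\qquad|D|\le C\Lambda.$$
Outside $D$ we have $s_t\le8\gamma^{2\tau}b$, so no cost is clipped. Hence
$$J_T(\mathcal A)\le\sum_t\tilde c_t+C\Lambda.\tag{4}$$

**Step 2: the benchmark.** Fix $\pi_\star\in\mathcal B$, and let $\pi_{i_\star}$ be an element of the cover that approximates it. Let $x_t^\circ$ and $c_t^\circ$ be the states and costs of $\pi_\star$ started from the origin. Then $\|x_t^\circ\|\le b$ and $|c_t^\circ|\le\bar c$.

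The trajectory of $\pi_\star$ from $x_0$ has size at most $Cs_0$, and it stays within $\kappa\rho^ts_0$ of $x_t^\circ$. Assumption 3 gives
$$\Big|J_T(\pi_\star)-\sum_tc_t^\circ\Big|\le Cs_0^2.\tag{5}$$

**Step 3: one batch.** Let $B_j$ be the set of times in batch $j$. Given the actual history before this batch, let $\tilde C_j(i)$ be the clipped cost that the batch would have if arm $i$ were drawn. We bound $\tilde C_j(i_\star)$.

The draw is not used until the first epoch of the batch that starts with $s\le8b$. Call its starting time $t'$. If there is no such epoch, let $t'$ be the end of the batch. The part of the batch before $t'$ therefore agrees with the actual run, and it lies within one excursion. It has at most $C+|D\cap B_j|$ steps, and each has $\tilde c_t-c_t^\circ\le2\bar c$.

In the epoch that starts at $t'$, we have $s_t\le8\gamma^\tau b$. So $\|u_t-\pi_\star(x_t)\|\le\delta s_t\le6\epsilon s_t$. By Lemma 1, the epoch ends with $s\le6b$. By induction, $\pi_{i_\star}$ acts for the rest of the batch, and no cost is clipped.

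From $t'$ on, each transition differs from that of $\pi_\star$ by at most $8L_f\delta\gamma^\tau b$. Replace the transitions by those of $\pi_\star$ one at a time, and apply $\delta$-ES to each replacement. This gives
$$\|x_t-x_t^\circ\|\le\kappa\rho^{t-t'}\|x_{t'}-x_{t'}^\circ\|+\frac{8\kappa L_f\delta\gamma^\tau b}{1-\rho}\le C(\rho^{t-t'}+\delta).$$
The inputs satisfy a bound of the same form. By Assumption 3,
$$\tilde C_j(i_\star)\le\sum_{t\in B_j}c_t^\circ+C\big(1+\delta|B_j|+|D\cap B_j|\big).\tag{6}$$

**Step 4: summation.** The losses $\ell_j(i)=\frac12+\tilde C_j(i)/(2H\bar c)$ lie in $[0,1]$ and are determined by the earlier draws. Combining (3)–(6) yields
$$\mathbb EJ_T(\mathcal A)-J_T(\pi_\star)\le C\big(H\sqrt{J\mathcal N\ln\mathcal N}+J+\delta T+\Lambda\big).$$
If $T\ge\mathcal N\ln\mathcal N$, the choice of $H$ bounds the first two terms by $C(\mathcal N\ln\mathcal N)^{1/3}T^{2/3}$. Otherwise, (4) and (5) give the bound $2\bar c(T+1)+C\Lambda$, and $T\le(\mathcal N\ln\mathcal N)^{1/3}T^{2/3}$. This proves Theorem 2. ∎

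**Proof of Corollary 1.** For a finite pool, use the pool itself as a $0$-cover, and note that $\gamma^{\tau F}\le(M+1)^\alpha$.

For a parametric pool, there is a $\delta$-cover of size at most $(3L_0/\delta)^p$ when $\delta\le L_0$. Take $\delta=3L_0T^{-1/(p+3)}$ and apply Proposition 1(b).

In general, the Arzelà–Ascoli theorem provides a finite $\delta$-cover for each $\delta>0$. Let $\delta$ tend to zero sufficiently slowly with $T$. ∎

## C Lower bounds: proofs of Theorems 3 and 4 and Corollary 2

In this appendix $f$ does not depend on $w$. The costs are $c_t=\|x\|^2$, so they reveal nothing beyond the state.

### C.1 Proof of Theorem 3

Take a tree of depth $d$ that $\Pi$ shatters at scale $\eta$. Its states are nonzero, because all controllers vanish at the origin. By homogeneity and $s(z)\ge\|z\|$, we can rescale the states and thresholds so that
$$\|z_t\|=4^tr,\qquad\sigma_t\big(\langle\theta_t,\pi_\sigma(z_t)\rangle-\nu_t\big)\ge\eta\|z_t\|\qquad(0\le t<d).\tag{7}$$
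Set $z_d=4^dre_1$.

For each path $\sigma$, let $\Theta_\sigma:[0,\infty)\to\mathbb R^n$ be the piecewise linear curve with $\Theta_\sigma(0)=0$ and $\Theta_\sigma(4^tr)=z_{t+1}$ for $0\le t<d$. It is constant after the last knot. Its slopes have norm at most $20/3$. Define
$$f_\sigma(x,u)=\Theta_\sigma\Big(\min\big\{\|x\|,\ \|u-\pi_\sigma(x)\|/\eta\big\}\Big).$$
This map is $7L_\pi/\eta$-Lipschitz and vanishes at the origin. Also $f_\sigma(x,\pi_\sigma(x))=0$ for all $x$.

Start from the root $x_0=z_0$, and fix the random seed of the algorithm. We build a path inductively. Suppose that $\sigma_0,\dots,\sigma_{t-1}$ have been chosen so that the observed states are $z_0,\dots,z_t$, whatever the later signs are. Then $u_t$ is determined. Choose $\sigma_t$ with $\sigma_t(\langle\theta_t,u_t\rangle-\nu_t)\le0$. By (7), $\|u_t-\pi_\sigma(z_t)\|\ge\eta\|z_t\|$ for every continuation of the path. Hence $x_{t+1}=z_{t+1}$.

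So for each seed, at least one of the $2^d$ plants gives $\|x_d\|=4^dr$. Averaging over seeds and plants, some fixed plant has $\mathbb E\|x_d\|\ge2^dr$. ∎

### C.2 Proof of Theorem 4

The plant is a sequence of combination locks. It stores the last $h$ inputs and compares them with a secret word. A mismatch is clipped, so that it reveals nothing more about the word, and it is then amplified.

**The pool.** Let $\mu=2^{-h-1}$. A maximal $2\mu$-separated subset of the unit ball of $\mathbb R^m$ has at least $(2\mu)^{-m}=2^{mh}$ points, by comparing volumes. We can therefore fix a set $\mathcal W$ of $Q$ words of length $h$ over this subset. Letters are indexed by the residues modulo $h$.

Put
$$q=\lfloor Q/100\rfloor\ge10h,\qquad\ell=q+h,\qquad n_0=d\ell+h.$$
For $0\le i<d$, *phase $i$* consists of the times $i\ell,\dots,(i+1)\ell-1$. Its last $q$ times are *test times*. Let $\mathcal T$ be the set of all test times.

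A *key* is a tuple $\mathbf k=(k^0,\dots,k^{d-1})\in\mathcal W^d$. For $t$ in phase $i$, let $\lambda_t$ be the letter of $k^i$ with index $t\bmod h$. For $y\in\mathbb R^{n_0+1}$, with coordinates indexed from $0$, define
$$\pi_{\mathbf k}(y)=\sum_{t<d\ell}\lambda_t\Big(y(t)-\max_{t'\ne t}|y(t')|\Big)_+ .$$
Each summand is $2$-Lipschitz. The sets on which the scalar factors are positive are open and disjoint. A segment that joins two of these sets passes through a point where all factors vanish. Hence $\pi_{\mathbf k}$ is $2$-Lipschitz. Moreover, $\pi_{\mathbf k}(re_t)=r\lambda_t$ for $r\ge0$ and $t<d\ell$.

The state $x$ consists of $y$, registers $p^1,\dots,p^h\in\mathbb R^{n_0+1}$ and $v^1,\dots,v^h\in\mathbb R^m$, and scalars $\zeta^1,\dots,\zeta^h$. The pool consists of the $Q^d$ maps $x\mapsto\pi_{\mathbf k}(y)$.

**The plant.** Let $U$ be the shift, with $Ue_t=e_{t+1}$ and $Ue_{n_0}=0$. Let $P_R$ be the projection onto the ball of radius $R$, and put $\chi(y)=\max_{t\in\mathcal T}|y(t)|$. The plant $f_{\mathbf k}$ is
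$$
\begin{aligned}
&p^1_+=y,\qquad v^1_+=u,\qquad p^{j+1}_+=p^j,\qquad v^{j+1}_+=v^j,\\
&\zeta^1_+=\min\Big\{\mu2^{-h}\chi(y),\ \max_{j}\|v^j-\pi_{\mathbf k}(p^j)\|\Big\},\qquad\zeta^{j+1}_+=24\,\zeta^j,\\
&y_+=\tfrac12Uy+P_{24|\zeta^h|}\big(\tfrac32Uy\big).
\end{aligned}
$$
It vanishes at the origin. The projection $P_R(z)$ is $1$-Lipschitz in each of $R$ and $z$. So the registers, $\zeta^1_+$, the remaining $\zeta_+$ and $y_+$ have Lipschitz constants at most $1$, $3$, $24$ and $26$, respectively. Thus $L_f=54$ is valid.

**The matching controller is stabilizing.** Under $\pi_{\mathbf k}$, the closed-loop map is $162$-Lipschitz. From any initial state, $v_t^j=\pi_{\mathbf k}(p_t^j)$ for all $j$ once $t\ge h$. Hence all $\zeta^j_t$ vanish for $t\ge2h$, and from then on $y_{t+1}=\frac12Uy_t$.

For $t\ge3h$, the state consists of $y_t,\dots,y_{t-h}$, the values of $\pi_{\mathbf k}$ at the last $h$ of these vectors, and zeros. Any two trajectories then satisfy
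$$\|x_t-x_t'\|\le3\sum_{j=0}^h2^{-(t-j-2h)}\,162^{2h}\|x_0-x_0'\|\le6\cdot324^{3h}\,2^{-t}\|x_0-x'_0\|.$$
For $t<3h$, the final bound also holds, since $162^t\le324^{3h}2^{-t}$. As $6\cdot324^3<2^{28}$, the controller is $\delta$-ES with $\kappa=2^{28h}$ and $\rho=1/2$. Comparison with the zero trajectory shows that it is E-ISS.

**Missed tests double the state.** Start from $y_0=re_0$, with all other components zero. For any inputs, $y_t=r_te_t$ for $t\le n_0$, where $r_0=r$ and
$$r_{t+1}=\tfrac12r_t+\min\{24\zeta_t^h,\ \tfrac32r_t\}\in[\tfrac12r_t,\ 2r_t].$$
If $t$ is not a test time, then $\zeta^1_{t+1}=0$, whatever the key is.

Let $t$ be a test time of phase $i$. The times $t-h,\dots,t-1$ lie in the same phase and cover all residues modulo $h$. Say that the test *hits* a word if, for each $j=1,\dots,h$, the vector $u_{t-j}/r_{t-j}$ is at distance less than $\mu$ from the letter with index $(t-j)\bmod h$. By separation, a test hits at most one word.

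If the test does not hit $k^i$, call it *missed*. Then some $j$ has
$$\|v_t^j-\pi_{\mathbf k}(p_t^j)\|\ge\mu r_{t-j}\ge\mu2^{-h}r_t .$$
So $\zeta_{t+1}^1=\mu2^{-h}r_t$, a value that does not depend on $k^i$. After $h$ steps,
$$24\,\zeta^h_{t+h}=24^h2^{-2h-1}r_t\ge24^h2^{-3h-1}r_{t+h}\ge\tfrac32r_{t+h}.$$
Thus each missed test at time $t$ gives $r_{t+h+1}=2r_{t+h}$. Note that $t+h<n_0$.

**Most tests are missed.** Draw the key uniformly. Condition on the seed of the algorithm and on $k^0,\dots,k^{i-1}$. These determine the trajectory up to the start of phase $i$.

Consider the fictitious continuation in which every test of phase $i$ is missed. It does not depend on $k^i$, and its tests hit at most $q$ words. If $k^i$ is not among them, the real trajectory equals the fictitious one throughout the phase. So phase $i$ contains a hit of $k^i$ with probability at most $q/Q\le0.01$.

By Markov's inequality, with probability at least $0.9$, at least $0.9d$ phases have all their tests missed. On this event at least $0.9dq$ steps double $r_t$, and each other step at worst halves it. Therefore
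$$\log_2\frac{r_{n_0}}r\ge1.8dq-n_0=0.8dq-(d+1)h\ge0.6dq\ge\frac{dQ}{200}.$$
Here we used $h\le q/10$ and $q\ge0.009Q$. The probability bound holds on average over keys, so it holds for some fixed key. ∎

### C.3 Proof of Corollary 2

Take $r\ge b$ in the lower bounds, so that $s_0\le2r$.

(a) For fixed $\rho$ we have $\tau=O(\ln\kappa)$, and (2) gives the upper bound. For the lower bound, apply Theorem 4 with
$$h=\lfloor(\log_2\kappa)/28\rfloor,\qquad Q=2^{mh^2},\qquad d=\lfloor\log_QN\rfloor.$$
The condition $Q\ge1000h$ holds once $mh^2\ge12$. We obtain $\mathrm{OS}_N\ge0.45\cdot2^{dQ/200}$. Hence
$$\liminf_{N\to\infty}\frac{\ln\mathrm{OS}_N}{\ln N}\ge\frac{Q}{200\log_2Q}=\exp(\Omega(m\ln^2\kappa)).$$

(b) Theorem 1 and Proposition 1(c) give the upper bound, because $K^\tau=e^{O(m)}$.

For the lower bound, draw $a$ uniformly from a $\frac12$-separated set of $2^m$ points in the unit ball of $\mathbb R^m$. Let
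$$f_a(x,u)=2\min\{|x(1)|,\ 4\|u-x(1)a\|\}\,e_1,\qquad x_0=re_1.$$
This map is $8$-Lipschitz, and the linear gain $x\mapsto x(1)a$ sends every state to zero. The state doubles unless $\|u-x(1)a\|<|x(1)|/4$, and a given input satisfies this for at most one $a$. By the fictitious-trajectory argument of Appendix C.2, the state doubles $2^{m-1}$ times in a row with probability at least $1/2$. ∎

## D Output feedback: proof of Theorem 5

Let $\Gamma=6L_f^2L_\pi$, and let $\pi_\star$ be any stabilizing candidate.

**A perturbation bound.** Start a copy of $\pi_\star$ from $\xi=0$ at any time $t_0$, and feed it the actual outputs. Let $v_t$ be its proposals. Compare $(x_t,\xi_t)$ with the exact closed-loop trajectory from $(x_{t_0},0)$. Let $\Delta_t$ be the sum of the distances in $x$ and in $\xi$. The Lipschitz bounds give $\Delta_{t+1}\le\Gamma(\Delta_t+\|u_t-v_t\|)$. Hence, for any applied inputs,
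$$\|x_{t_0+k}\|+\|\xi_{t_0+k}\|\le\kappa\rho^k\|x_{t_0}\|+b+k\Gamma^k\max_{t_0\le t<t_0+k}\|u_t-v_t\|.\tag{8}$$

**A norm estimator.** Divide time into windows of $\tau$ steps. Let $Y_k$ be the maximum of $\|u_t\|+\|y_t\|$ over window $k$. A copy of $\pi_\star$ started at the beginning of this window has $\|v_t\|\le\tau L_\pi^\tau Y_k$ during the window. By (8),
$$\|x_{(k+1)\tau}\|\le\tfrac14\|x_{k\tau}\|+b+C_1Y_k,\qquad C_1=2\tau^2(\Gamma L_\pi)^\tau.$$
The supervisor can compute
$$R_0=r+b,\qquad R_{k+1}=\tfrac14R_k+b+C_1Y_k,$$
and these numbers satisfy $R_k\ge\max\{\|x_{k\tau}\|,b\}$.

**Epochs.** Choose an integer $q\ge1$ with $(1+12qC_1\Gamma\kappa)4^{-q}\le\frac12$. In this appendix an epoch has $H=q\tau$ steps. Put $S_j=R_{jq}$ and $\eta=4^{-q}/(H\Gamma^H)$.

At the start of each epoch, reset all controller states to zero. During the epoch, feed all controllers the actual outputs. Let $Z_t=\|x_t\|+b+\max_\pi\|\xi_t^\pi\|$. Then $\|y_t\|\le L_fZ_t$, and every proposal and next controller state has norm at most $2L_\pi L_fZ_t$. If the applied input is a proposal, it follows that $Z_{t+1}\le\Gamma Z_t$.

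Epoch $j$ starts with $Z\le2S_j$. So throughout this epoch, for every candidate $\pi$,
$$\|x_t\|\le2\Gamma^HS_j,\qquad\|y_t\|+\|v_t^\pi\|\le2\Gamma^HS_j .$$
The recursion for $R_k$ then gives $S_{j+1}\le C_2S_j$, where $C_2=6C_1\Gamma^H$.

**The supervisor.** Partition the ball of radius $2\Gamma^H$ in $\mathbb R^m$ into $K'$ cells of diameter at most $\eta$. At the start of an epoch, all undeleted candidates are active. At each step, every active candidate votes for the cell that contains $v_t^\pi/S_j$. The supervisor applies a proposal from the most popular cell and deactivates the candidates that voted for other cells.

The epoch *fails* if
$$S_{j+1}>\tfrac12S_j+6C_1\Gamma b.$$
In that case the candidates that are still active are deleted. They form at least a fraction $(K')^{-H}$ of the undeleted candidates.

**Stabilizing candidates are never deleted.** Suppose that $\pi_\star$ stays active throughout epoch $j$. Then $\|u_t-v_t\|\le\eta S_j$ at every step. Number the windows of the epoch by $k=0,\dots,q-1$. By (8) and $\rho^\tau\le1/4$, every $t$ in window $k$ has
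$$\|x_t\|+\|\xi_t\|\le2\kappa4^{-k}S_j+b.$$
Since $\|y_t\|+\|v_t\|\le\Gamma(\|x_t\|+\|\xi_t\|+b)$, we get
$$Y_{jq+k}\le3\Gamma(\kappa4^{-k}S_j+b).$$
Unrolling the recursion for $R$ yields
$$S_{j+1}\le(1+12qC_1\Gamma\kappa)4^{-q}S_j+\tfrac43(1+3C_1\Gamma)b\le\tfrac12S_j+6C_1\Gamma b.$$
So the epoch does not fail.

As in Lemma 3, at most $F'=(K')^H\ln\frac N{N-M}$ epochs fail. As in Appendix A.4,
$$S_j\le C_2^{F'}\max\{r+b,\ 12C_1\Gamma b\},\qquad\limsup_jS_j\le12C_1\Gamma b.$$
Since $\|x_t\|\le2\Gamma^HS_j$ during epoch $j$, the theorem follows with $\alpha'=(K')^H\ln C_2$ and $C=24C_1\Gamma^{H+1}$. ∎
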